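\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newcommand{\eps}{\varepsilon}
\newcommand{\K}{\mathcal K}
\newcommand{\sm}{\setminus}

\title{A short proof of the $3n/4$ theorem\\ for monochromatic cycle partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Letzter proved that, for large $n$, every $2$-edge-coloured graph with $n$ vertices and minimum degree at least $3n/4$ can be partitioned into a red cycle and a blue cycle.

\medskip\noindent
We give a much shorter proof, with the same exact degree bound. It consists of one embedding lemma and direct arguments for three extremal configurations.
\end{abstract}

\section{Introduction}

\subsection{History}

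Colour each edge of a complete graph red or blue. Gy\'arf\'as \cite{Gy} showed that a red cycle and a blue cycle with at most one common vertex suffice to cover the vertices. Lehel conjectured that the common vertex can be avoided. Here and below, the empty set and a single vertex count as cycles of either colour, and an edge counts as a cycle of its own colour. The conjecture was proved for large complete graphs by {\L}uczak, R\"odl and Szemer\'edi \cite{LRS} and by Allen \cite{Al}, and for all complete graphs by Bessy and Thomass\'e \cite{BT}.

\subsection{Conjectures and progress}

Balogh, Bar\'at, Gerbner, Gy\'arf\'as and S\'ark\"ozy \cite{BBGGS} conjectured that completeness can be relaxed to a minimum degree condition with threshold $3n/4$. Assuming minimum degree $(3/4+o(1))n$, they covered all but $o(n)$ vertices. DeBiasio and Nelsen \cite{DN} covered every vertex under the same assumption, and Letzter \cite{Le} removed the error term from the degree. Later work has dealt with smaller minimum degree \cite{ABLSS}, other degree conditions \cite{Ar} and more colours \cite{KLLP,DP}. We know of no other proof of the exact result.

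\subsection{The main result}

We give a new proof of Letzter's theorem.

\begin{thm}\label{main}
For all sufficiently large $n$, every red and blue edge-coloured graph with $n$ vertices and minimum degree at least $3n/4$ has a red cycle and a blue cycle whose vertex sets partition its vertex set.
\end{thm}

The proof in \cite{Le} develops robust subgraphs and absorbing paths, treats five rough structures with many subcases, and ends with two long exact analyses. The present proof needs no absorbing paths and has three extremal cases. We quote the Regularity and Blow-up Lemmas, the theorems of Hall and K\H{o}nig, and two Hamiltonicity criteria for uncoloured graphs (Theorems \ref{chv} and \ref{kot}). No earlier result on cycle partitions is assumed.

\section{A sharpness example}

The following example is from \cite{BBGGS}. Take arbitrarily coloured cliques $S_1,S_2,T_1,T_2$ of order $n/4$. Join $S_1$ to $S_2$ and $T_1$ to $T_2$ in red, and join $S_1$ to $T_1$ and $S_2$ to $T_2$ in blue. The minimum degree is $3n/4-1$, and a red cycle and a blue cycle together always miss one of the cliques. Letzter \cite{Le} gives examples with minimum degree $\lceil 3n/4\rceil-1$ for every residue of $n$ modulo $4$.

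\section{Outline of the proof and structure of the paper}

We look for a few monochromatic components of the reduced graph whose union satisfies Hall's condition with room to spare. Such components yield the partition (Lemma \ref{embed}). This refinement of {\L}uczak's connected matching method \cite{Lu} follows Allen, B\"ottcher, Lang, Skokan and Stein \cite{ABLSS}, who in turn credit Garbe, Lang, Lo, Mycroft and Sanhueza-Matamala. The balancing step is as in Kor\'andi, Lang, Letzter and Pokrovskiy \cite{KLLP}, and the covering of exceptional vertices goes back to Erd\H{o}s, Gy\'arf\'as and Pyber \cite{EGP}.

If there are no such components, then the sets for which Hall's condition is tight force one of three configurations (Lemma \ref{rough}). For these we use two ideas from \cite{Le}. Two components of one colour can be joined by two disjoint paths, and a bipartite graph can be balanced by a short red cycle and short blue paths. The plan of Section \ref{s:three} and the count of four vertices in Section \ref{s:grid} also come from \cite{Le}.

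Apart from Lemma \ref{rough}, there are two main savings. A single statement, Lemma \ref{flex}, replaces several balancing arguments. In the hardest configuration, we split the balancing evenly between two parts of the graph, whatever their sizes. One inequality, \eqref{key}, then supplies the required connecting edges.

\subsection{Structure of the paper}

Sections \ref{s:not}--\ref{s:ext} contain notation and tools. Section \ref{s:rough} finds the rough structure and deduces Theorem \ref{main} from the three extremal cases. These are treated in Sections \ref{s:three}--\ref{s:sep}.

\section{Notation}\label{s:not}

A \emph{cycle partition} is a partition as in Theorem \ref{main}. Subscripts $R$ and $B$ refer to the colours. A \emph{linear forest} is a union of vertex-disjoint paths. A path $P$ has $|P|$ vertices and $e(P)$ edges.

Suppose that the theorem is false, and let $G$ run through a sequence of counterexamples with $n\to\infty$. All asymptotic notation refers to this sequence, and conclusions are asserted for large $n$. We pass to subsequences freely, so a non-negative quantity is either $o(n)$ or \emph{linear}, meaning $\Omega(n)$. When we say that no object with some asymptotic property exists, we mean that none exists along any subsequence. Estimates stated for every vertex or every cluster are uniform.

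Write $a\lesssim b$ if $a\le b+o(n)$, $a\approx b$ if $a-b=o(n)$, and $a\succ b$ if $a-b$ is positive and linear. For sets, $A\approx B$ means $|A\triangle B|=o(n)$. \emph{Almost all} allows $o(n)$ exceptional vertices or $o(n^2)$ exceptional pairs. Put
\[
V=V(G),\qquad m=n/4,\qquad \eta=10^{-3},
\]
where $m$ need not be an integer. The degree condition takes the following form.
\begin{equation}\label{deg}
\text{Each vertex $v$ has at least $|A|-m$ neighbours in any set $A$, and at least $|A|-m+1$ if $v\notin A$.}
\end{equation}
In particular, disjoint linear sets $A,B$ with $e(A,B)=o(n^2)$ satisfy $|A|,|B|\lesssim m$. We call such a pair a \emph{hole} if $|A|\approx|B|\approx m$. In that case almost all pairs with one vertex in $A$ and the other outside $B$ are edges, and likewise with $A$ and $B$ exchanged.

\section{The Regularity Lemma}

We use the two-colour degree form of the Regularity Lemma \cite{KS}. Given $\eps,d>0$, it partitions $V$ into a set $V_0$ of size at most $\eps n$ and $t$ \emph{clusters} of equal size $s\le\eps n$, with $t$ bounded in terms of $\eps$. It also gives a subgraph $G'$ on $V\sm V_0$ in which every vertex has lost at most $(2d+\eps)n$ edges. In $G'$ the clusters are independent, and each pair of clusters is $\eps$-regular in each colour, with density $0$ or at least $d$.

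The \emph{reduced graph} $\Gamma$ has the clusters as vertices. Two clusters are joined in each colour in which they have positive density in $G'$. We identify a set of clusters with its union, so sizes always count vertices of $G$.

We also use a special case of the Blow-up Lemma \cite{KSS}.

\begin{thm}\label{blow}
For each $d>0$ there are $\eps_0,s_0>0$ with the following property. An $\eps_0$-regular pair with classes of equal size $s'\ge s_0$ and minimum degree at least $ds'/4$ has a Hamilton path between any two vertices in opposite classes.
\end{thm}

Put $\eps=\min\{d^8,d\eps_0\}$, and let $d\to0$ so slowly that $t$, $1/\eps$ and $s_0$ are at most $\log n$. Then $G'$ omits $o(n^2)$ edges of $G$, and the non-neighbours of any cluster have total size $\lesssim m$. Thus a set of clusters of size $\succ m$ contains a neighbour of every cluster, and one of size $\succ2m$ contains a common neighbour of any two clusters.

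\subsection{From walks to paths}

Consider a monochromatic walk in $\Gamma$ with at least one edge that visits each cluster $o(ds)$ times. Suppose that vertices $u$ and $v$ have at least $ds/2$ neighbours of that colour in its first and last cluster respectively. Then $u$ and $v$ are joined by a path of that colour whose inner vertices follow the walk and avoid any prescribed $o(ds)$ vertices in each cluster. Indeed, choose the vertices in order, each with typical degree into the next cluster, and use regularity once more for the last edge of the walk. If $u=v$ this gives a cycle, and closed walks of length at least three give cycles in the same way. We call this \emph{embedding} the walk.

\subsection{From components to a cycle partition}

A \emph{tight set} of a spanning subgraph $H\subseteq\Gamma$ is a non-empty independent set $I$ of $H$ with $|N_H(I)|\lesssim|I|$. Since $I$ and $N_H(I)$ are disjoint, a tight set has $|N_H(I)|\lesssim2m$.

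A vertex of $G$ is \emph{attached} to a monochromatic component $K$ of $\Gamma$ if it has linearly many neighbours in $K$ in the colour of $K$. A \emph{link} between two components of one colour is a path of that colour in $G$, on one, two or three vertices, with one end attached to each component.

\begin{lem}\label{embed}
Let $\K$ be a family of monochromatic components of $\Gamma$, each containing an edge, with at most two of each colour. Let $H$ be the spanning subgraph of $\Gamma$ formed by their edges. Suppose that
\begin{enumerate}[(a)]
\item $H$ is connected and has no tight set;
\item $|\K|=1$, or the clusters lying in both a red and a blue member have total size $\succ m$;
\item any two members of the same colour are joined by two links, and all these links are disjoint;
\item some member is not bipartite, or $\K$ consists of a spanning red component and a spanning blue component.
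\end{enumerate}
Then $G$ has a cycle partition.
\end{lem}

We build two short cycles that cover $V_0$ and leave equally many vertices in all clusters, and then apply Theorem \ref{blow}.

\begin{proof}
Condition (a) has the following consequence.
\begin{itemize}
\item[$(*)$] Given positive integers $b_i$, one for each cluster and all within a factor $1+o(1)$ of each other, there are integers $f_{ij}\ge0$, zero unless $ij\in E(H)$, such that $\sum_jf_{ij}=\sum_jf_{ji}=b_i$ for all $i$.
\end{itemize}
By Hall's theorem it suffices to check that $b(N_H(A))\ge b(A)$ for every set $A$ of clusters. The set $I=A\sm N_H(A)$ is independent, so $b(N_H(I))\ge b(I)$ by (a). As $N_H(A)$ contains the disjoint sets $A\sm I$ and $N_H(I)$, the inequality follows.

\medskip\noindent\emph{Step 1: preparing the clusters.}
With all $b_i=1$, statement $(*)$ gives a permutation taking each cluster to a neighbour in $H$. Split each cluster into two halves, which inherit its adjacencies. This preserves the hypotheses, and $H$ now has a perfect matching $M$. Assign each edge of $H$ to one member of $\K$ containing it.

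Move to $V_0$ the vertices of the links and $O(\eps s)$ further vertices from each cluster. We can do this so that the clusters have a common size, again called $s$, and each pair in $M$ has minimum degree at least $ds/2$ in its colour. Now $|V_0|=O(\eps n)$ and all pairs are $O(\eps)$-regular.

\medskip\noindent\emph{Step 2: covering $V_0$.}
Suppose that $|\K|>1$. By (b) and \eqref{deg}, every vertex is attached to some member. Assign each vertex of $V_0$ outside the links to such a member, as a one-vertex path. Among a sufficiently large constant number of vertices attached to one member, some two have linearly many common neighbours in its colour. We may therefore repeatedly join ends of two paths through an unused common neighbour outside $V_0$, until $O(1)$ paths remain. We can use at most $\sqrt\eps s$ vertices of each cluster, since the clusters that reach this limit contain only $O(\sqrt\eps n)$ vertices.

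If $\K$ has one member, say blue, it is spanning. We proceed as above with the vertices of $V_0$ of blue degree at least $n/20$. Any two of the others have at least $2n/5$ common red neighbours, and we join them in the same way into a cycle. This will be the final red cycle.

Call the resulting paths, together with the links, the \emph{fixed paths}.

\medskip\noindent\emph{Step 3: planning the cycles.}
For each colour occurring in $\K$, arrange its fixed paths cyclically. If it has two members, use the order: first link, paths of the first member, second link, paths of the second member. For each gap, choose a walk with at least one edge in the appropriate member. It should start and end at clusters in which the two path ends have at least $ds/2$ neighbours of that colour. If the colour has no fixed path, choose one closed walk instead. We can make these walks traverse every edge of every member, with total length $O(t^2)$. Embedding them would give two disjoint cycles covering $V_0$.

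\medskip\noindent\emph{Step 4: parity.}
We claim that the total order of the planned cycles can be given the parity of $n$. If some member is not bipartite, add a detour round an odd cycle when necessary.

Otherwise $\Gamma_R$ and $\Gamma_B$ are connected and bipartite. Their bipartitions give each cluster, and each vertex in it, a \emph{red sign} and a \emph{blue sign}. The four sign classes are independent in $\Gamma$, so each has size $\approx m$, and almost all pairs from different classes are edges of $G$. Hence almost every vertex is \emph{typical}: it lies in a cluster and has, in each colour, linearly many neighbours of the opposite sign for that colour. Call a monochromatic path between typical vertices \emph{twisted} if its length differs in parity from the walks of that colour between their clusters.

Suppose that there is a twisted path $Q$ of length at most three. Set its vertices aside in Steps 1 and 2, as for the links. We may use $Q$ as a fixed path, leaving each end through a cluster of the opposite sign. Alternatively, we may use each vertex of $Q$ as a one-vertex fixed path, entered and left through the same cluster. These two options give different parities.

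Suppose that there is no such path. Then the typical red neighbours of any vertex $v$ share one red sign, and its typical blue neighbours share one blue sign. So $v$ has no typical neighbour in one sign class and is adjacent to almost all of the other three. In particular, it has linearly many typical neighbours in each colour. A red edge between two vertices whose typical red neighbours have the same red sign would lie on a twisted path of length three. Thus $G_R$ is bipartite, and similarly so is $G_B$. Both planned cycles are therefore even. Moreover, $V$ splits into four independent sets, each of size at most $n/4$, so $4$ divides $n$. This proves the claim.

\medskip\noindent\emph{Step 5: balancing.}
Put $h=\lfloor(1-\eps^{1/4})s\rfloor$, and suppose that the planned cycles leave $h+b_i$ vertices in cluster $i$. Then $b_i=(1+o(1))\eps^{1/4}s$. The number of clusters is even, so $\sum_i b_i$ is even by Step 4.

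Pair up the clusters with odd $b_i$ and join each pair by a path in $H$. Let $p_{ij}$ count the paths using the edge $ij$. Apply $(*)$ to the integers $(b_i-\sum_jp_{ij})/2$, and put $w_{ij}=p_{ij}+f_{ij}+f_{ji}$. Then $\sum_jw_{ij}=b_i$ for every $i$.

For each edge $ij$ of $H$, insert $w_{ij}$ extra return trips along $ij$ into a walk of its member. Since $\eps^{1/4}=o(d)$, we can still embed all the walks. The resulting cycles leave exactly $h$ vertices in each cluster. For each pair in $M$, the cycle of its colour has an edge in that pair. By Theorem \ref{blow}, we can replace this edge by a path through all the uncovered vertices of the pair.
\end{proof}

\section{Extremal results}\label{s:ext}

We quote two theorems. The first is the bipartite form of Chv\'atal's theorem \cite{Ch}.

\begin{thm}\label{chv}
Suppose that a bipartite graph with two classes of size $N\ge2$ is not Hamiltonian. Then, for some $1\le i<N$, the first class contains $i$ vertices of degree at most $i$, and the second contains $N-i$ vertices of degree at most $N-i$.
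\end{thm}

A digraph on $N$ vertices is a \emph{robust $(\nu,\tau)$-outexpander} if, for every set $U$ with $\tau N<|U|<(1-\tau)N$, at least $|U|+\nu N$ vertices have at least $\nu N$ inneighbours in $U$. The second theorem is due to K\"uhn, Osthus and Treglown \cite{KOT}.

\begin{thm}\label{kot}
For every $\delta>0$ there is $\tau>0$ such that the following holds for every $\nu\in(0,\tau]$ and all sufficiently large $N$. A robust $(\nu,\tau)$-outexpander on $N$ vertices with all indegrees and outdegrees at least $\delta N$ has a directed Hamilton cycle.
\end{thm}

\subsection{Hamilton cycles in bipartite graphs}

Call a bipartite graph with classes $A,B$ an \emph{expander} if $|A|\approx|B|$, its minimum degree is linear, and there are no linear sets $A'\subseteq A$, $B'\subseteq B$ with $|A'|+|B'|\gtrsim|A|$ and $e(A',B')=o(n^2)$. An almost complete bipartite graph with linear minimum degree and $|A|\approx|B|$ is an expander. Deleting $o(n)$ vertices from an expander leaves an expander.

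\begin{lem}\label{ham}
Let $J$ be an expander with classes $A,B$. Let $F$ be a linear forest in the complete graph on $A\cup B$, with $o(n)$ edges, such that $|A|-e(F[A])=|B|-e(F[B])$. Then $J\cup F$ has a Hamilton cycle containing $F$.
\end{lem}

The proof is the usual contraction of a perfect matching; compare \cite{KLOS}.

\begin{proof}
Discard the one-vertex paths of $F$. Extend each path with both ends in one class by an edge of $J$ to a new vertex. Every path now runs from $A$ to $B$, so it has equally many segments in the two classes. By the hypothesis on $F$, the uncovered sets $A_0\subseteq A$ and $B_0\subseteq B$ have equal size.

There is a perfect matching between $A_0$ and $B_0$. Otherwise Hall's theorem gives $A'\subseteq A_0$ and $B'\subseteq B_0$ with $|A'|+|B'|>|A_0|$ and no edges between them. Both are linear by the minimum degree condition, a contradiction.

We have partitioned $A\cup B$ into $N\approx|A|$ paths, the $i$th running from $a_i\in A$ to $b_i\in B$. Form a digraph with an arc $i\to j$ whenever $i\ne j$ and $b_ia_j\in E(J)$. Its indegrees and outdegrees are linear; fix the corresponding $\tau$ from Theorem \ref{kot}. It is a robust $(\nu,\tau)$-outexpander for some fixed $\nu>0$. If not, there would be linear index sets $U,U'$ with $|U|+|U'|\gtrsim N$ and $o(n^2)$ arcs from $U$ to $U'$, although $J$ is an expander. A directed Hamilton cycle gives the required cycle.
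\end{proof}

\subsection{Balancing two sets}

The next two lemmas use up a prescribed surplus on one side of a bipartition.

\begin{lem}\label{flex}
Let $|S|\approx2m$, and let $x,y\notin S$ be vertices, possibly equal, with linearly many common red neighbours in $S$. Let $1\le\ell=o(n)$. Suppose that $\ell$ is odd, or that $x$ has more than $m$ red neighbours in $S$. Then $G[S]$ contains a red path $P$ from a red neighbour of $x$ to a red neighbour of $y$, and a disjoint, possibly empty, blue path $Q$, such that $|P|+e(Q)=\ell$. We may require $P\cup Q$ to contain at most one vertex of a given set $Z$ of size $o(n)$.
\end{lem}

\begin{proof}
Let $D$ be the common red neighbourhood in $S\sm Z$. By \eqref{deg}, $\Omega(n^2)$ edges of $G[S\sm Z]$ meet $D$. Hence $G[S\sm Z]$ contains a monochromatic bipartite graph $L$ with linear minimum degree and with one class inside $D$. Let $w$ lie in that class.

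If $L$ is blue, take $P=w$ and find $Q$ greedily in $L-w$. If $L$ is red and $\ell$ is odd, find $P$ greedily in $L$, starting at $w$.

In the remaining case $L$ is red and $\ell$ is even. By \eqref{deg}, $w$ is adjacent to some red neighbour $u\in S$ of $x$. If $uw$ is red, let $P$ consist of $u$ followed by a path in $L-u$ on $\ell-1$ vertices starting at $w$. If $uw$ is blue, take $Q=uw$ and find $P$ on $\ell-1$ vertices in $L-\{u,w\}$. Only $u$ can belong to $Z$.
\end{proof}

\begin{lem}\label{one}
Let $S,T,\{x\}$ partition $V$, where $0\le k=|S|-|T|=o(n)$ and $x$ has linearly many red neighbours in $S$. Then there are a red cycle $C$ in $S\cup\{x\}$ and a linear forest $F$ on $S\sm C$ with $|C\cap S|+e(F)=k$, such that either
\begin{itemize}
\item $x\in C$ and $F$ is blue, or
\item $x\notin C$ and $F$ is a single pair $uv$ of blue neighbours of $x$.
\end{itemize}
\end{lem}

In the second case $uv$ stands for the blue path $uxv$. In both cases, a Hamilton cycle of $G_B[S\sm C,T]\cup F$ containing $F$ therefore completes a cycle partition.

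\begin{proof}
If $k=0$, take $C=x$. If $k$ is odd, or if $x$ has more than $m$ red neighbours in $S$, use Lemma \ref{flex} with $y=x$ and $\ell=k$. If $k\ge2$ is even and $S$ contains a blue edge, put that edge in $F$ and use Lemma \ref{flex} with $\ell=k-1$ in the rest of $S$.

Otherwise $k\ge2$ is even and $G[S]$ is entirely red. Since $|S|=2m+(k-1)/2$, the vertex $x$ has at least $|S|-2m+1=(k+1)/2$ blue neighbours in $S$. If $k=2$, take two of them as $u,v$ and let $C$ be any other vertex of $S$.

If $k\ge4$, let $Z$ consist of three of them, and choose $y\in S\sm Z$. This vertex has at least $|S|-m>m$ red neighbours in $S$. Lemma \ref{flex}, applied in $S\sm\{y\}$ with $\ell=k-2$, gives a red cycle $C$ through $y$ on $k-1$ vertices that misses two vertices $u,v$ of $Z$.
\end{proof}

\section{Rough structure}\label{s:rough}

A \emph{red cut} is a partition $V=S\cup T$ with $|S|\approx|T|$ and $e_R(S,T)=o(n^2)$. A hole is \emph{across} the cut if it has one set in $S$ and the other in $T$.

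A \emph{red grid} is a red cut together with partitions $S=S_1\cup S_2$ and $T=T_1\cup T_2$ such that $(S_1,T_2)$ is a hole, and almost all pairs between $S_1$ and $S_2$ and between $T_1$ and $T_2$ are red edges. It follows that $G[S_1]$, $G[T_2]$, $G_B[S_1,T_1]$ and $G_B[S_2,T_2]$ are almost complete. We call $S,T$ the \emph{rows} and $S_1\cup T_1$, $S_2\cup T_2$ the \emph{columns}.

\begin{lem}\label{rough}
Up to exchanging the colours, one of the following holds.
\begin{enumerate}[(1)]
\item Some family of components satisfies the hypotheses of Lemma \ref{embed}.
\item The clusters split into sets $U_1,U_2,W$ with $|U_1|\approx|U_2|\approx m$, such that $U_1\cup W$ is a blue component and $U_2\cup W$ is a red component. The union of these components has a tight set, and each of its tight sets is $\approx U_1\cup U_2$.
\item There is a red cut with no hole across it.
\item There is a red grid whose rows are, up to $o(n)$ vertices, red components of $\Gamma$. Either $\Gamma_B$ is connected or the columns are, up to $o(n)$ vertices, blue components of $\Gamma$.
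\end{enumerate}
\end{lem}

If neither colour is connected in $\Gamma$, the sizes of the components determine the structure. Otherwise we classify the tight sets of the connected colour.

\begin{proof}
\textbf{Case 1: neither $\Gamma_R$ nor $\Gamma_B$ is connected.}

Suppose first that some component $K$, say blue, has size $\succ2m$. Let $U_2$ be its complement. Any two clusters of $U_2$ have a common red neighbour in $K$, so $U_2$ lies in a red component $K'$. Let $U_1$ be the complement of $K'$, and let $W=K\cap K'$. The sets $U_1,U_2$ are non-empty with no edges between them, so both have size $\lesssim m$.

In the union of $K$ and $K'$, clusters of $W$ have degree $\gtrsim3m$, and clusters of $U_i$ have degree $\gtrsim3m-|U_i|\gtrsim2m$. A tight set therefore avoids $W$ and has size $\gtrsim2m$. If there is one, (2) holds.

If there is none, $\{K,K'\}$ satisfies (a)--(c). Suppose that both components are bipartite. Choose a side $P$ of $K$ meeting $U_1$ and a side $P'$ of $K'$ meeting $U_2$. A cluster of $P\cap U_1$ has no neighbour in $U_2\cup(W\cap P)$, and a cluster of $P'\cap U_2$ has none in $U_1\cup(W\cap P')$. Also, $W\sm(P\cup P')$ is independent. These three sets cover $\Gamma$ and each has size $\lesssim m$, which is impossible. Hence (1) holds.

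Now suppose that all components have size $\lesssim2m$. If a component $K$ had $2m\succ|K|$, any two of its clusters would have a common neighbour outside $K$. Then $K$ would lie in a component of the other colour, of size $\gtrsim|K|+(n-|K|-m)=3m$. So each colour has exactly two components, both of size $\approx2m$. Consider the four intersections of a red with a blue component. Opposite intersections have nearly equal sizes and no edges between them. Thus all four have size $\lesssim m$, and hence $\approx m$. They form a grid as in (4).

\medskip\noindent
\textbf{Case 2: $\Gamma_B$ is connected.}

Assume that (1) and (3) fail. In this case tight sets are those of $\Gamma_B$, unless stated otherwise. There is at least one, since otherwise $\Gamma_B$ is not bipartite and satisfies (1) on its own.

\begin{claim}\label{avoid}
Every red component $K$ with $|K|\succ m$ is disjoint from some tight set.
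\end{claim}

Suppose not. A tight set of $\Gamma_B\cup K$ would be tight in $\Gamma_B$, so it would contain a cluster of $K$. Such a cluster has degree $\gtrsim3m$, which is impossible. Thus $\{\Gamma_B,K\}$ satisfies (a)--(c).

To check (d), suppose that both members are bipartite. The larger side $P$ of $\Gamma_B$ is tight, so it meets $K$. Each cluster of $P$ has red degree $\gtrsim|P|-m$ within $P$. Hence each side of $K$ contains $\gtrsim|P|-m$ vertices of $P$. It follows that $|P|\approx2m$ and $K\cap P\approx P$, and so $P\subseteq K$. The other side of $\Gamma_B$ is now tight too, and the same argument applies to it. So $K$ is spanning and (1) holds. This contradiction proves the claim.

Next, every red component $K$ has size $\lesssim2m$. Otherwise take a tight set $I$ disjoint from $K$. Its edges to $K$ are blue, so $|I|\gtrsim|N_B(I)|\gtrsim|K|-m\succ m$. But then $N_B(I)\supseteq K$, contrary to $|N_B(I)|\lesssim2m$.

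\begin{claim}\label{types}
Every tight set $I$ is of one of two types.
\begin{itemize}
\item \emph{Split:} $I=I_1\cup I_2$, where $I_1,I_2$ have size $\approx m$ and lie in different red components. In particular, $\Gamma$ has no edges between them.
\item \emph{Unsplit:} $I$ lies in a red component $K$ of size $\approx2m$, and only $o(n^2)$ blue edges of $G$ join $I$ to $K$. Moreover, either $I\approx K$ or $I$ forms a hole with a set outside $K$.
\end{itemize}
\end{claim}

Let $J=N_B(I)$, and let $Y\supseteq I$ be the set of clusters outside $J$. Then $|Y|\gtrsim2m$, and all edges of $\Gamma$ from $I$ to $Y$ are red. If $|Y|\approx2m$, then $I\approx Y$, and each cluster of $I$ has red degree $\gtrsim m$ within $I$. So $I$ is split, or it is almost all of one red component.

If $|Y|\succ2m$, any two clusters of $I$ have a common red neighbour, so $I$ lies in a red component $K$. We have $|I|\lesssim m$, since otherwise $Y\subseteq K$. Thus $|J|\lesssim m$. All neighbours of $I$ lie in $K\cup J$, which forces $|K|\approx2m$, $|I|\approx|J|\approx m$ and $|K\cap J|=o(n)$. So $I$ forms a hole with the complement of $K\cup J$ and is unsplit. This proves the claim.

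No split set is $\approx$ a side of a red cut. Indeed, $(I_1,I_2)$ is a hole, so almost all pairs across that cut would be edges, and (3) would hold.

We show that some red component has size $\approx2m$. Otherwise all tight sets are split; let $I=I_1\cup I_2$ be one. By the last paragraph, the red components containing $I_1$ and $I_2$ cannot both have size $\approx m$. Say that the component $K\supseteq I_1$ has size $\succ m$, and take a tight set $I'$ disjoint from $K$. A cluster of $I'\cap I_2$ would have no neighbour in $I_1$ and none in one half of $I'$. These are disjoint sets of size $\approx m$, so no such cluster exists. Thus $I'$, of size $\approx2m$, avoids $K\cup I_2$, of size $\succ2m$. This is impossible.

Let $S$ be a red component of size $\approx2m$, and let $I'$ be a tight set disjoint from $S$. It cannot be split, so it lies in a second red component $T$ of size $\approx2m$. In the same way, $S$ contains an unsplit tight set $I$. Add the remaining $o(n)$ vertices to $S$ to obtain a red cut. Since (3) fails, there is a hole $(S_1,T_2)$ across it. Put $S_2=S\sm S_1$ and $T_1=T\sm T_2$.

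Any hole $(A,B)$ with $A\subseteq S$ and $B\subseteq T$ has $A\approx S_1$ or $A\approx S_2$. For if $A\cap S_1$ is linear, then $|B\cup T_2|\lesssim m$, so $B\approx T_2$, and then $|A\cup S_1|\lesssim m$. By Claim \ref{types}, $I$ is therefore $\approx S$, $S_1$ or $S_2$. In each case $e_B(S_1,S_2)=o(n^2)$, so almost all pairs between $S_1$ and $S_2$ are red edges. The same argument with $I'$ applies to $T_1$ and $T_2$, and (4) holds.
\end{proof}

\subsection*{Proof of the main theorem}

Apply Lemma \ref{rough} to our sequence of counterexamples. In its four cases, $G$ has a cycle partition by Lemmas \ref{embed}, \ref{three}, \ref{nohole} and \ref{grid} respectively. This contradiction proves Theorem \ref{main}. \qed

\section{Two components of size almost $3n/4$}\label{s:three}

\begin{lem}\label{three}
In case (2) of Lemma \ref{rough}, $G$ has a cycle partition.
\end{lem}

If $W$ contains at least half of the vertices, we share it between $U_1$ and $U_2$. Otherwise the degree condition gives links to a third component.

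\begin{proof}
The pair $(U_1,U_2)$ is a hole, and a tight set spans no blue edge of $\Gamma$ in $U_1$ and no red edge in $U_2$. Hence $G_R[U_1]$, $G_B[U_2]$, $G_B[U_1,W]$ and $G_R[U_2,W]$ are almost complete. Also, $\Gamma$ has an almost complete red component $L_1\approx U_1$ and an almost complete blue component $L_2\approx U_2$. Adding either $L_i$ to the two large components destroys all tight sets and supplies a non-bipartite member. By Lemma \ref{embed}, it suffices to find two disjoint links from some $L_i$ to the large component of its colour.

Reassign the vertices of $G$ as follows. Put a vertex in $W$ if it has at least $\eta n$ blue neighbours in $U_1$ or at least $\eta n$ red neighbours in $U_2$. Put any other vertex in $U_1$ if most of its $\gtrsim m$ edges to $W$ are blue, and in $U_2$ if not. Each set changes by $o(n)$ vertices.

Suppose that $k=|W|-|U_1|-|U_2|\ge0$. Let $W^0\approx W$ consist of the vertices of $W$ with at least $m/2$ blue neighbours in $U_1$ and at least $m/2$ red neighbours in $U_2$. It spans $\Omega(n^2)$ edges, so it contains a monochromatic path $P$ with $k$ edges, say blue. We split $W$ into sets $W_1\supseteq P$ and $W_2$ of sizes $|U_1|+k$ and $|U_2|$. A vertex outside $W^0$ goes to $W_1$ if it qualified for $W$ by its blue neighbours, and to $W_2$ otherwise. The vertices of $W^0\sm P$ are distributed at random. With high probability $G_B[U_1,W_1]$ and $G_R[U_2,W_2]$ have linear minimum degree, so they are expanders. Lemma \ref{ham}, with $F=P$ and $F=\emptyset$ respectively, gives the two cycles.

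Otherwise we may assume by symmetry that $|U_1|>m$. By \eqref{deg}, every vertex of $U_2$ has at least two neighbours in $U_1$. Let $U^0\approx U_2$ consist of the vertices of $U_2$ with at least $m/2$ blue neighbours in $U_2$ and at least $m/2$ red neighbours in $W$. Every blue edge between $U_1$ and $U^0$ is a link to $L_2$. We may therefore assume that one vertex $z$ meets all such edges.

Each vertex of $U^0\sm\{z\}$ then has a red neighbour in $U_1\sm\{z\}$. Each vertex of $U_1\sm\{z\}$ has $\lesssim\eta n$ neighbours in $U_2$, so two of these red edges are disjoint. Such a vertex also has $\gtrsim m-\eta n$ neighbours in $U_1$, of which $\lesssim\eta n$ are blue. It is thus attached to $L_1$, and the two red edges are links to $L_1$.
\end{proof}

\section{A red cut with no hole}

\begin{lem}\label{nohole}
In case (3) of Lemma \ref{rough}, $G$ has a cycle partition.
\end{lem}

The blue edges across the cut form an expander once the vertices of small blue degree are removed. We cover those vertices by a short red cycle and balance the two sides.

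\begin{proof}
Let $(S,T)$ be the cut. Let $X$ be the set of vertices with fewer than $\eta n$ blue neighbours on each side. Almost all vertices have $\gtrsim m$ blue neighbours across the cut. After moving $o(n)$ vertices, we thus have a partition $V=S\cup T\cup X$ in which $|X|=o(n)$ and $G_B[S,T]$ has minimum degree $\gtrsim\eta n$. This graph is an expander, since two sets violating the definition would form a hole. Each vertex of $X$ has $\gtrsim3m-2\eta n$ red neighbours, with $\gtrsim m-\eta n$ on each side.

\medskip\noindent\textbf{Case 1: $|X|\le1$.}
Assume that $|S|\ge|T|$. If $|S|=|T|$ or $S$ spans $\Omega(n^2)$ blue edges, take $X$ as the red cycle and apply Lemma \ref{ham} with a blue path of length $|S|-|T|$ in $S$. Otherwise almost all vertices of $S$ have linear red degree in $S$. Move one of them to $X$ if $X$ is empty, and apply Lemmas \ref{one} and \ref{ham}.

\medskip
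From now on $|X|\ge2$. Fix $x\in X$. By symmetry, $x$ has $\gtrsim3m/2-\eta n$ red neighbours in $S$, so it shares linearly many of them with each vertex of $X$. It suffices to find a red path $R\supseteq X$ from $x$ to another vertex of $X$, and a blue linear forest $F$ in $T\sm R$, with $o(n)$ vertices in all, such that
\begin{equation}\label{surplus}
\ell:=|S\sm R|-|T\sm R|+e(F)\ge1.
\end{equation}
Indeed, Lemma \ref{flex}, applied in $S\sm R$, then closes $R$ into a red cycle $C$ and gives a blue path $Q$ with $|S\sm C|-e(Q)=|T\sm C|-e(F)$. Lemma \ref{ham} completes the partition.

\medskip\noindent\textbf{Case 2: $|X|\ge3$.}
Some two vertices of $X$ have linearly many common red neighbours in $T$. Order $X$, starting at $x$, so that these two are consecutive. Join all other consecutive pairs through distinct common red neighbours outside $X$. Join the special pair by applying Lemma \ref{flex} in the unused part of $T$, with an odd parameter that is $o(n)$ but large enough to give \eqref{surplus}.

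\medskip\noindent\textbf{Case 3: $X=\{x,y\}$.}
Put $k=|T|-|S|$. While $k\ge-1$ and some vertex of $T$ has at least $\eta n$ blue neighbours in $T$, move that vertex to $S$ and update $k$. There are $o(n)$ moves, so the properties above are preserved.

Suppose that $T$ contains a blue matching $F$ with $\max\{k+2,0\}$ edges. Then \eqref{surplus} holds with $R=xvy$, where $v\in S$ is a common red neighbour. So we may assume that there is no such matching. In particular, $k\ge-1$ and $G_B[T]$ has maximum degree less than $\eta n$. It follows that $e_B(T)\le2(k+1)\eta n$.

Call a vertex of $T$ \emph{good} if it has fewer than $(k+2)/4$ blue neighbours in $T$. At most $16\eta n$ vertices of $T$ are not good, and every vertex of $T\cup X$ has $\gtrsim m-\eta n$ red neighbours in $T$. So we can greedily grow disjoint red paths $P$ from $x$ and $P'$ from $y$, each through $k+2$ good vertices. Let $a$ and $b$ be their other ends.

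If $ab$ is red, it joins the two paths. Otherwise, since $|T|=2m-1+k/2$, each of $a,b$ has more than
\[
|T|-m-\frac{k+2}{4}=\frac{|T|-2}{2}
\]
red neighbours in $T\sm\{a,b\}$. They therefore have a common red neighbour $c\in T$. Wherever $c$ lies, $P\cup P'\cup acb$ contains an $x$--$y$ path that includes all of $P$ or all of $P'$. In either case we obtain a red $x$--$y$ path $R$ with at least $k+2$ inner vertices, all in $T$. It satisfies \eqref{surplus} with $F=\emptyset$.
\end{proof}

\section{A red grid}\label{s:grid}

\begin{lem}\label{grid}
In case (4) of Lemma \ref{rough}, $G$ has a cycle partition.
\end{lem}

Either there are enough links to apply Lemma \ref{embed}, or one colour is almost disconnected in the following sense. Given a red grid with rows $S,T$, a \emph{red separation} is a partition $V=S'\cup T'\cup X$ with $S'\approx S$ and $T'\approx T$ such that
\begin{itemize}
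\item only $o(n)$ vertices are incident with red edges between $S'$ and $T'$;
\item each vertex of $X$ has linearly many red neighbours in both $S'$ and $T'$.
\end{itemize}
We prove the next lemma in Section \ref{s:sep}.

\begin{lem}\label{sep}
If a red grid has a red separation with $|X|\le1$, then $G$ has a cycle partition.
\end{lem}

\begin{proof}[Proof of Lemma \ref{grid}]
Let $\K$ consist of the two red components and the one or two blue components in (4). The remaining components have total size $o(n)$. So every cluster has degree $\gtrsim3m$ in the union of $\K$, and conditions (a) and (b) of Lemma \ref{embed} hold. The almost complete graph $G[S_1]$ contains $\Omega(n^3)$ monochromatic triangles. All but $o(n^3)$ of them correspond to triangles in members of $\K$, which gives (d). It remains to find the links.

Let $S^0\approx S$ and $T^0\approx T$ consist of the vertices with at least $m/2$ red neighbours in their own row. Every red path on at most three vertices from $S^0$ to $T^0$ is a link. Call red \emph{rich} if there are eight disjoint such paths.

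If red is not rich, some set $Z$ of at most $21$ vertices meets all these paths, and we obtain a red separation as follows. Start with the sides $S^0\sm Z$ and $T^0\sm Z$. Any other vertex outside $Z$ has red neighbours in at most one of these two sets. Add it to that side, or to either side if it has none. Put a vertex of $Z$ in $X$ if it has linear red degree into both rows. Otherwise place it so that it has $o(n)$ red neighbours on the opposite side.

By Lemma \ref{sep}, we may assume that $|X|\ge2$, and each vertex of $X$ is a link by itself. So there are two disjoint red links, whether or not red is rich. This finishes the proof if $\Gamma_B$ is connected.

Otherwise the same four sets form a blue grid, and the same argument applies to blue. If one colour is rich, first choose two disjoint links of the other colour, and then two of the eight links that avoid them.

If neither colour is rich, we have a red and a blue separation, with sets $X_R$ and $X_B$ of size at least two. Their sides divide $V\sm(X_R\cup X_B)$ into four sets of size $\approx m$. Almost every vertex in each of these has no neighbour at all in the opposite one. By \eqref{deg}, each has size at most $m-1$, so $|X_R\cup X_B|\ge4$. We can thus choose four distinct vertices, two in $X_R$ and two in $X_B$. They are the required links.
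\end{proof}

\section{Proof of Lemma \ref{sep}}\label{s:sep}

When the sides are almost exactly balanced, we use Chv\'atal's theorem. Otherwise we take half of the surplus from each column, and then join the columns by a blue matching.

\begin{proof}
Rename the sides of the separation $S$ and $T$. Every vertex in either side has $\gtrsim m$ blue neighbours in the other. After changing $S_i$ and $T_i$ by $o(n)$ vertices, we may assume that $S=S_1\cup S_2$, that $T=T_1\cup T_2$, and that both graphs $G_B[S_i,T_i]$ have linear minimum degree. They are then expanders. Call a vertex \emph{clean} if it meets no red edge between $S$ and $T$. Almost all vertices are clean.

By symmetry, assume that $|S|\ge|T|$. If $X=\emptyset$ and $|S|>|T|$, move to $X$ a vertex of $S$ with linear red degree in $S$. Put $k=|S|-|T|$. Now either $X=\emptyset$ and $k=0$, or $X=\{x\}$, the vertex $x$ has linear red degree into $S$, and $|T|=2m-(k+1)/2$.

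\medskip\noindent\textbf{Case 1: $k\le2$.}
Take $C$ and $F$ from Lemma \ref{one}, or take both empty if $X=\emptyset$. In the construction of that lemma, $C$ meets $S$ whenever $k\ge1$, so $e(F)\le1$. Consider $G_B[S\sm C,T]$. If $F$ has an edge $uv$, add to the second class a new vertex adjacent only to $u$ and $v$. Both classes now have size $N=|S\sm C|$, and it suffices to find a Hamilton cycle.

Suppose that there is none. All degrees are linear, except that the new vertex has degree two. Hence both sets given by Theorem \ref{chv} are linear, and each contains a clean vertex. The degrees of these two vertices sum to at most $N$. But by \eqref{deg} they sum to at least
\[
(|T|-m+1)+(N-m+1)>N,
\]
because $|T|\ge2m-3/2$. This is a contradiction.

\medskip\noindent\textbf{Case 2: $k\ge3$.}
We first describe a red cycle $C$ through $x$ and a forest $F$ consisting of at most one blue edge in $S_1\sm C$. Fix $j$ such that $x$ has linear red degree into $S_j$, and recall that $G_R[S_1,S_2]$ is almost complete.

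If $k$ is odd, take a red path on $k$ vertices alternating between $S_1$ and $S_2$, with both ends in $N_R(x)\cap S_j$, and close it through $x$. If $k$ is even, do the same with $k-1\ge3$ vertices, and use the fact that $G[S_1]$ is almost complete. If it has $\Omega(n^2)$ blue edges, let $F$ be one that avoids the cycle. Otherwise $G_R[S_1]$ is almost complete, and we build the path with one of its vertices in $S_1$ replaced by a red edge in $S_1$.

Put $\ell_1=|C\cap S_1|+e(F)$ and $\ell_2=|C\cap S_2|$. These numbers depend only on $k$ and $j$, and
\[
\ell_1+\ell_2=k,\qquad \ell_1,\ell_2\ge k/2-1.
\]
The construction can avoid any given $o(n)$ vertices, so we postpone the actual choice of $C$ and $F$.

Put $d_i=|S_i|-\ell_i-|T_i|$. Then $d_1+d_2=0$, and for $i=1,2$ we have
\begin{equation}\label{key}
|S_i|+|T_{3-i}|=|T|+\ell_i+d_i\ge2m-\tfrac32+d_i.
\end{equation}
Let $D_i=G_B[S_i,T_{3-i}]$. While some $d_i\ge2$ and $D_i$ has a vertex of degree at least $\eta n$, move that vertex to the other part of its row. Each move lowers $d_i$ by one. There are $o(n)$ moves, so both graphs $G_B[S_i,T_i]$ remain expanders. Inequality \eqref{key} holds for the new sets too.

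\begin{claim}
There are matchings $M_1\subseteq D_1$ and $M_2\subseteq D_2$, not both empty, such that $e(M_1)-e(M_2)=2d_1$.
\end{claim}

If $d_i\ge0$, then $D_i$ has a matching with $d_i+1$ edges. Otherwise, by K\H{o}nig's theorem, deleting at most $d_i$ vertices leaves two sets with no blue edges between them. Each contains a clean vertex, so each has size at most $m-1$ by \eqref{deg}. This contradicts \eqref{key}. If $d_1=d_2=0$, we thus take one edge from each $D_i$. If some $d_i=1$, we take two disjoint edges from that $D_i$.

Suppose that some $d_i\ge2$, so $D_i$ has maximum degree less than $\eta n$. By \eqref{key}, one class of $D_i$ has size at least $m-1+d_i/2$. Each clean vertex of the other class therefore has degree at least $d_i/2$, and $e(D_i)\ge md_i/3$. A maximal matching of $D_i$ then has at least $md_i/(6\eta n)\ge2d_i$ edges. Taking $2d_i$ of them proves the claim.

\medskip
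Let $M=M_1\cup M_2$, a matching with a positive even number of edges. Choose $C$ and $F$ to avoid $M$. Pair up the ends of $M$ in $S_2\cup T_2$ arbitrarily. The number of pairs inside $S_2$ minus the number inside $T_2$ is $d_2=|S_2\sm C|-|T_2|$. By Lemma \ref{ham}, $G_B[S_2\sm C,T_2]$ together with these pairs has a Hamilton cycle containing them.

Delete the pairs from this cycle and add $M$. We obtain disjoint blue paths with ends in $S_1\cup T_1$, whose inner vertices form $(S_2\sm C)\cup T_2$. Represent each path by the pair of its ends. The number of these pairs inside $S_1$ minus the number inside $T_1$ is
\[
d_1=|S_1\sm C|-e(F)-|T_1|.
\]
Lemma \ref{ham}, applied to $G_B[S_1\sm C,T_1]$, gives a Hamilton cycle through $F$ and these pairs. Replacing each pair by its path gives a blue cycle with vertex set $V\sm C$.
\end{proof}

\section{Concluding remarks}

The proof of Lemma \ref{rough} uses only that the minimum degree is at least $(3/4-o(1))n$. The exact bound is needed for the parity step in Lemma \ref{embed} and for the three extremal cases.

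Like the proof in \cite{Le}, this one uses the Regularity Lemma and applies only to very large $n$. It does not settle the conjecture of \cite{BBGGS} for every $n$.

\end{document}
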